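# Colliding exponents are extremal: a proof of Erdélyi's conjecture on exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $|f(0)|\le n\|f\|_{L^2[0,1]}$ for every sum $f$ of $n$ exponentials whose exponents have non-negative real part. The constant is optimal for every $n$. This proves a conjecture of Erdélyi; the best previous constant was $\pi n/2$. The result follows from a sharp inequality for power sums. For sums with $n$ arbitrary real frequencies, we also determine the largest value of $|f(x)|/\|f\|_{L^2[-1,1]}$ up to an absolute constant, uniformly in $n$ and $x\in\mathbb R$.

## 1. Introduction

Let $\mathcal E_n^+$ be the set of sums $f(t)=\sum_{j=1}^n c_je^{\mu_jt}$ with $c_j\in\mathbb C$ and $\operatorname{Re}\mu_j\ge0$. Let $\mathcal T_n\subset\mathcal E_n^+$ consist of the sums with purely imaginary exponents.

### The endpoint problem

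Bounding $|f(0)|$ by an integral norm of $f$, independently of the exponents, is a problem from Turán's power sum theory that goes back to Halász [T, §19.4]. Consider the inequality
$$|f(0)|\le C_n\|f\|_{L^2[0,1]}.$$

- Kós [K] proved it on $\mathcal E_n^+$ with $C_n=2n$.
- Denisov obtained $C_n=\pi n/2$ on $\mathcal T_n$, and Erdélyi extended this to $\mathcal E_n^+$ [E, §1]. This is the constant used in current work [Z, Lemma 2.2].
- Erdélyi showed that $C_n\ge n$, and that $C_n=n$ works for real sums with real non-negative exponents [E, Theorems 2.6 and 4.1].

Erdélyi conjectured that the constant $n$, or at least $(1+o(1))n$, is valid on $\mathcal T_n$ and perhaps on $\mathcal E_n^+$ [E, §1]. We prove the strongest form.

**Theorem A.** For every $f\in\mathcal E_n^+$,
$$|f(0)|\le n\,\|f\|_{L^2[0,1]}.$$
The constant is optimal, even on $\mathcal T_n$.

This is the limit of an exact discrete inequality. For $N\ge n$ put
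$$H_N=\frac{(N+n)!\,(N-n)!}{N!^2}.$$

**Theorem B.** Let $y_k=\sum_{j=1}^nc_jz_j^k$ with $|z_j|\le1$. For every $N\ge n$,
$$|y_N|^2\le (H_N-1)\sum_{k=0}^{N-1}|y_k|^2 .$$
The constant is optimal, even when all $|z_j|=1$.

### Other evaluation points

For a set $\Lambda$ of $n$ real numbers, let
$$K_\Lambda(x)=\sup\left\{\frac{|f(x)|^2}{\|f\|^2_{L^2[-1,1]}}:\ 0\ne f\in\operatorname{span}\{e^{i\lambda t}:\lambda\in\Lambda\}\right\}.$$
This is the reciprocal Christoffel function, or leverage score. When all frequencies tend to $0$, divided differences show that the span tends to the polynomials of degree less than $n$. Hence $K_\Lambda(x)$ tends to
$$K^0_n(x)=\sum_{k=0}^{n-1}\left(k+\tfrac12\right)P_k(x)^2,$$
where $P_k$ is the Legendre polynomial.

For $|x|<1$, the known upper bound is $K_\Lambda(x)\le 2n/(1-|x|)$. The known lower bound for $\sup_\Lambda K_\Lambda(x)$ has order $\min\{n^2,n/\sqrt{1-x^2}\}$. Erdélyi points out this gap in [E, §7].

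For $x\ge1$, Zhang [Z], improving on Chen and Price [CP], proved $K_\Lambda(x)^{1/2}=O(ne^{4n\operatorname{arcosh}x})$. He asked whether $\sup_\Lambda K_\Lambda(x)=K_n^0(x)$ there.

**Theorem C.**

1. For $|x|\le1$,
$$K_\Lambda(x)\le\min\left\{\frac{n^2}{2},\ \frac{35\,n}{\sqrt{1-x^2}}\right\}.$$
2. If $f(t)=\sum_{j=1}^nc_je^{\mu_jt}$ with $\operatorname{Re}\mu_j\le0$, then for $x\ge1$,
$$|f(x)|\le n\,e^{n\operatorname{arcosh}x}\,\|f\|_{L^2[-1,1]}.$$
3. There is an absolute constant $C$ such that, for all $n$ and all real $x$,
$$K_n^0(x)\le\sup_{|\Lambda|=n}K_\Lambda(x)\le C\,K_n^0(x).$$

This closes Erdélyi's gap. It answers Zhang's question exactly at $x=1$, and up to an absolute constant for $x>1$. Whether one may take $C=1$ for $x>1$ remains open.

We note three consequences.

- Part 1 gives $\int_{-1}^1\sup_\Lambda K_\Lambda\le35\pi n$. The earlier bounds give $O(n\log n)$.
- The maximal directivity of a linear array of $n$ isotropic antennas, at direction cosine $x$, is $2K_\Lambda(x)$. Uzkov [U] found the value $n^2$ in the limit of vanishing spacing; see also [Y]. By part 1, no placement on a line exceeds it.
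- Part 2 gives, for $f\in\mathcal E_n^+$ and $a,b>0$,
$$|f(0)|\le\sqrt2\,n\left(\frac{4(a+b)}b\right)^n\max_{[a,a+b]}|f|.$$
Turán's lemma [E, Lemma 12.1] has the factor $(2e(a+b)/b)^n$. Chebyshev polynomials show that the base $4$ cannot be lowered.

### Method

The case $N=n$ of Theorem B, with constant $\binom{2n}{n}-1$, is a rank-one instance of the Hadamard power inequality of Belton, Guillot, Khare and Putinar [BGKP, Theorem 1.1]. Their key idea is to expand a determinant of Hadamard powers in Schur polynomials by the Cauchy–Binet formula. Positivity of the coefficients then shows that the extremum occurs when all the points collide.

For $N>n$, the same expansion gives the best constant as a *ratio* of two sums of Schur polynomials, to which positivity does not apply directly. It does control the telescoping product of these ratios, and this starts a downward induction from $N=\infty$. The induction step is a new inequality that holds at a maximizing configuration (Lemma 2).

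Throughout, $dm$ is normalized arc length on the unit circle. In Sections 2 and 3, $\|\cdot\|$ is the norm of $L^2(dm)$.

## 2. Proofs of Theorems A and B

For $z\in\mathbb C^n$ and $N\ge n$, put $p_z(\zeta)=\prod_j(\zeta-z_j)$ and
$$h_N(z)=\min\{\|p_z\Phi\|^2:\ \Phi\text{ monic of degree }N-n\}.$$
This is the minimum, over a fixed affine space, of a positive definite form that depends continuously on $z$. So $h_N$ is continuous. Also $1\le h_{N+1}\le h_N$, where the second inequality follows by multiplying $\Phi$ by $\zeta$.

### 2.1. The Schur expansion

Let
$$S_m(z)=\sum_{m\ge\nu_1\ge\dots\ge\nu_n\ge0}|s_\nu(z)|^2,$$
where $s_\nu$ is the Schur polynomial. Note that $S_m\ge S_0=1$.

**Lemma 1.** With $m=N-n$, we have $h_N=S_{m+1}/S_m$. In particular, $h_N$ is smooth. If the $z_j$ are distinct, then $h_N(z)-1$ is the least constant $C$ such that $|y_N|^2\le C\sum_{k<N}|y_k|^2$ for all coefficients $c_j$.

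*Proof.* By continuity, we may assume that the $z_j$ are distinct. Let $v_k=(z_1^k,\dots,z_n^k)^T$, $U=(v_0,\dots,v_{N-1})$ and $\Gamma_N=UU^*$. For $g\in\mathbb C^N$, the following are equivalent:

- $p_z$ divides $\zeta^N-\sum_{k<N}g_k\zeta^k$;
- $Ug=v_N$;
- $y_N=\sum_{k<N}g_ky_k$ for all coefficients $c_j$.

The least value of $\sum|g_k|^2$ over such $g$ is therefore both $h_N(z)-1$ and the least constant $C$. It equals
$$v_N^*\Gamma_N^{-1}v_N=\frac{\det\Gamma_{N+1}}{\det\Gamma_N}-1 .$$
As in [BGKP], the Cauchy–Binet formula gives
$$\det\Gamma_N=\sum_{0\le k_1<\dots<k_n<N}\bigl|\det(z_i^{k_j})\bigr|^2=S_m(z)\prod_{i<j}|z_i-z_j|^2 .\qquad\square$$

Let $\mathbf 1=(1,\dots,1)$. Cutting a plane partition along its main diagonal shows that $S_m(\mathbf 1)$ counts the plane partitions in an $n\times n\times m$ box. MacMahon's formula [M, I.5, Example 13] gives
$$S_m(\mathbf 1)=\prod_{i,j=1}^n\frac{m+i+j-1}{i+j-1},\qquad h_N(\mathbf 1)=\prod_{i=1}^n\left(1+\frac n{m+i}\right)=H_N. \tag{1}$$

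Let $H_N^*$ be the maximum of $h_N$ on the closed unit polydisc. Schur polynomials have non-negative coefficients, so on this polydisc
$$h_N(z)^{m+1}\le h_n(z)\cdots h_N(z)=S_{m+1}(z)\le S_{m+1}(\mathbf 1)\le(m+2)^{n^2}.$$
Hence
$$H_N^*\to1\qquad(N\to\infty). \tag{2}$$

### 2.2. The inequality at a maximizer

**Lemma 2.** If $z$ maximizes $h_N$ on the closed unit polydisc, then
$$h_{N+1}(z)\ge\left(1-\frac{n^2}{(N+1)^2}\right)h_N(z).$$

*Proof.* Write $p=p_z$, $m=N-n$, $h=h_N(z)$, and
$$\langle F,G\rangle=\int F\overline G\,|p|^2\,dm .$$
The minimizer $\Phi$ is orthogonal to all polynomials of degree less than $m$. Put
$$X(\zeta)=\zeta\Phi(\zeta),\qquad Y(\zeta)=\zeta^m\,\overline{\Phi(1/\bar\zeta)},\qquad V=\operatorname{span}\{\zeta,\dots,\zeta^m\}.$$
Then $X$ and $Y$ are orthogonal to $V$, $Y(0)=1$, and $|X|=|Y|=|\Phi|$ on the circle.

Let $\alpha=\langle X,Y\rangle/h$. The polynomial $X-\alpha Y$ is monic of degree $m+1$. It is orthogonal to $V$ and to $Y$, hence to all polynomials of degree at most $m$. This is Szegő's recursion, and it gives
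$$h_{N+1}(z)=(1-|\alpha|^2)h.$$
We must show that $|\alpha|\le n/(N+1)$.

Define
$$g_j(\zeta)=\frac{z_j}{z_j-\zeta},\qquad\text{so that}\qquad 1-g_j(\zeta)=\frac{\zeta}{\zeta-z_j}.$$
Since $g_jp$ is a polynomial, the following numbers are finite:
$$u_j=\langle g_jX,X\rangle=\langle g_jY,Y\rangle,\qquad \beta_j=\langle g_jX,Y\rangle,\qquad \beta_j'=\langle X,(1-g_j)Y\rangle .$$

*Step 1: each $u_j$ is real.* Replace $z_j$ by $z_je^{it}$ and call the resulting point $z(t)$. The smooth function $\|p_{z(t)}\Phi\|^2-h_N(z(t))$ is non-negative and vanishes at $t=0$. Also $h_N(z(t))$ is maximal at $t=0$. So $\|p_{z(t)}\Phi\|^2$ has derivative zero there. Since $\partial_tp_{z(t)}|_{t=0}=ig_jp$, this derivative is $2\operatorname{Re}(iu_j)$.

*Step 2: a formula for $\alpha$.* The operator $D=\zeta\,d/d\zeta$ is symmetric on polynomials in $L^2(dm)$, and $Dp=p\sum_j(1-g_j)$. Applying the symmetry to $pX$ and $pY$ gives
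$$\langle DX,Y\rangle+\sum_j\langle(1-g_j)X,Y\rangle=\langle X,DY\rangle+\sum_j\langle X,(1-g_j)Y\rangle .$$
(Such integration by parts is familiar from ladder operators on the circle [IW].) Both $DX-(m+1)X$ and $DY$ lie in $V$. Therefore
$$(N+1)\,\alpha h=\sum_{j=1}^n(\beta_j+\beta_j'). \tag{3}$$

*Step 3: a product identity.* We have
$$g_jX+X(z_j)(1-g_j)=-z_j\zeta\,\frac{\Phi(\zeta)-\Phi(z_j)}{\zeta-z_j}\in V,$$
$$(1-g_j)Y-Y(z_j)(1-g_j)=\zeta\,\frac{Y(\zeta)-Y(z_j)}{\zeta-z_j}\in V .$$
So, modulo $V$, both $g_jX$ and $(1-g_j)Y$ are scalar multiples of $1-g_j$. Since $X,Y\perp V$, it follows that
$$\langle g_jX,Y\rangle\,\langle(1-g_j)Y,X\rangle=\langle g_jX,X\rangle\,\langle(1-g_j)Y,Y\rangle.$$
That is,
$$\beta_j\overline{\beta_j'}=u_j(h-u_j). \tag{4}$$

*Step 4: conclusion.* Almost everywhere on the circle,
$$1-2\operatorname{Re}g_j=\frac{1-|z_j|^2}{|\zeta-z_j|^2}\ge0 .$$
Using Step 1, we get
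$$|\beta_j'-\beta_j|=\left|\int X\overline Y\,(1-2\operatorname{Re}g_j)\,|p|^2dm\right|\le h-2u_j .$$
With (4), this yields
$$|\beta_j+\beta_j'|^2=|\beta_j'-\beta_j|^2+4\operatorname{Re}\bigl(\beta_j\overline{\beta_j'}\bigr)\le(h-2u_j)^2+4u_j(h-u_j)=h^2 .$$
Now (3) gives $(N+1)|\alpha|\le n$. $\square$

### 2.3. Completion of the proofs

*Proof of Theorem B.* We have $H_{N+1}=(1-n^2/(N+1)^2)H_N$. Lemma 2 therefore gives
$$\frac{H_N^*}{H_N}\le\frac{H_{N+1}^*}{H_{N+1}} .$$
By (1) and (2), this non-decreasing sequence tends to $1$. Hence $H_N^*\le H_N$.

Lemma 1 now proves the inequality for distinct $z_j$, and continuity proves it in general. For optimality, let distinct points of the unit circle tend to $1$ and use (1). $\square$

*Proof of Theorem A.* Apply Theorem B to $y_k=f(1-k/N)$, for which $z_j=e^{-\mu_j/N}$. This gives
$$|f(0)|^2\le N(H_N-1)\cdot\frac1N\sum_{k=1}^N|f(k/N)|^2 .$$
By (1), $N(H_N-1)\to n^2$, and the inequality follows. Optimality follows from $K_n^0(-1)=n^2/2$ after rescaling the interval. $\square$

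## 3. Interior points: proof of Theorem C(1)

For $f\in\mathcal T_n$ and $|x|\le1$, Theorem A gives
$$(1+x)|f(x)|^2\le n^2\int_{-1}^x|f|^2,\qquad (1-x)|f(x)|^2\le n^2\int_x^1|f|^2.$$
Adding these, as in [E], gives $K_\Lambda(x)\le n^2/2$. The other bound comes from a discrete statement.

**Proposition 3.** Let $y_k=\sum_{j=1}^nc_jz_j^k$, with distinct $z_j$ on the unit circle. For integers $L\ge2n$ and $1\le d\le L$,
$$|y_0|^2\le\frac{35\,n}{\sqrt{Ld}}\sum_{k=-d}^{L-1}|y_k|^2 .$$

*Proof.* Let $v(\zeta)=(1,\zeta,\dots,\zeta^{L-1})^T$. Let $\Pi$ be the orthogonal projection of $\mathbb C^L$ onto the span of the $v(z_j)$. On the circle, put
$$T(\zeta)=1-|\Pi v(\zeta)|^2/L .$$
This is a trigonometric polynomial of degree less than $L$, and
$$0\le T\le1,\qquad T(z_j)=0,\qquad\int(1-T)\,dm=n/L .$$
By the Fejér–Riesz theorem, $T=|R|^2$ for a polynomial $R$ of degree less than $L$ with no zeros in the open disc. Write $R=R_1+R_2$, where $R_1$ contains the terms of degree at most $d$.

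The Laurent polynomial
$$G=1-R\overline{R_1}=(1-T)+R\overline{R_2}=\sum_{k=-d}^{L-1}G_k\zeta^k$$
equals $1$ at each $z_j$. Hence $y_0=\sum G_ky_k$. Moreover,
$$\|G\|\le\sqrt{n/L}+\|R_2\| .$$
Since $d\le L$ and $(1+\sqrt{24})^2<35$, it suffices to prove
$$\|R_2\|^2\le24\,n/\sqrt{Ld}. \tag{5}$$

Let $\psi(\theta)=-\log T(e^{i\theta})\ge0$ and $\mathcal P_t(\theta)=t/(\pi(t^2+\theta^2))$. Since $R$ has no zeros in the open disc,
$$-\log|R(e^{-t+i\theta})|^2=(\mathcal P_t*\psi)(\theta),$$
with convolution on $\mathbb R$. Put $\tau=1/d$. Choose a period interval $I$ at whose endpoints $\psi\le1$. This is possible because $T$ has mean at least $1/2$. Parseval's identity and $\|R\|\le1$ give
$$(1-e^{-2})\|R_2\|^2\le\int\bigl(1-|R(e^{-\tau}\zeta)|^2\bigr)dm\le\frac1{2\pi}\int_I\min(1,\mathcal P_\tau*\psi). \tag{6}$$

If $|\zeta|=1\le|\omega|$ and $0<r<1$, then
$$|r\zeta-\omega|^2-r|\zeta-\omega|^2=(1-r)(|\omega|^2-r)\ge0 .$$
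Applying this to the zeros $\omega$ of $R$ gives $\mathcal P_t*\psi\le\psi+Lt$.

Let $J$ be a component of $\{\psi>1\}$ in $I$, of length $\ell$. At an endpoint of $J$ we have $\psi=1$. Taking $t=\ell$ at that endpoint gives
$$\frac1{2\pi\ell}\int_J\psi\le1+L\ell .$$
So $\psi1_J=\psi_J'+\psi_J''$, with non-negative summands of integrals at most $2\pi\ell$ and $2\pi L\ell^2$, respectively.

At distance $s$ from $J$, we have $\mathcal P_\tau*\psi_J''\le2L\tau\ell^2/s^2$. Since $\min(1,\cdot)$ is subadditive on $[0,\infty)$,
$$\int_{\mathbb R}\min\bigl(1,\mathcal P_\tau*(\psi1_J)\bigr)\le2\pi\ell+\ell+2\int_0^\infty\min\left(1,\frac{2L\tau\ell^2}{s^2}\right)ds .$$
The right side equals $(2\pi+1+4\sqrt{2L/d})\,\ell$, which is at most $13\ell\sqrt{L/d}$.

The part of $\psi$ on $I\cap\{\psi\le1\}$ contributes at most its integral. Summing over all pieces and their periodic translates, we obtain
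$$\int_I\min(1,\mathcal P_\tau*\psi)\le13\sqrt{L/d}\int_I\min(1,\psi)\le\frac{13\sqrt{L/d}}{1-e^{-1}}\cdot\frac{2\pi n}L .$$
The last step uses $\min(1,\psi)\le(1-e^{-\psi})/(1-e^{-1})$. Since $13/((1-e^{-1})(1-e^{-2}))<24$, this and (6) prove (5). $\square$

By reflection, it remains to treat $0\le x<1$. Take
$$\eta=(1+x)/L,\qquad d=\lfloor(1-x)/\eta\rfloor,\qquad y_k=f(x-k\eta).$$
Proposition 3 applies for large $L$. As $L\to\infty$, we have $\eta\sqrt{Ld}\to\sqrt{1-x^2}$ and $\eta\sum|y_k|^2\to\int_{-1}^1|f|^2$. This proves Theorem C(1). $\square$

## 4. Exterior points

We use the triangular form of differentiation in an orthonormal basis. Related devices appear in [Z] for a weighted half-line and in [CCSW] for an interval. The new input is Theorem A, applied to every initial segment of the basis.

### 4.1. Transfer matrices

Let $\mu_1,\dots,\mu_n$ be distinct, with $\gamma_k=-\operatorname{Re}\mu_k\ge0$. Apply Gram–Schmidt to $e^{\mu_1t},\dots,e^{\mu_nt}$ in $L^2[-1,1]$ to obtain $\varphi_1,\dots,\varphi_n$. Put
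$$a_k=\varphi_k(1),\qquad b_k=\varphi_k(-1),\qquad \ell_k=|a_k|^2,\qquad\sigma=\sum_{k=1}^n\ell_k .$$
Theorem A, reflected and rescaled, gives
$$\ell_1+\dots+\ell_k\le k^2/2=\sum_{j\le k}\left(j-\tfrac12\right)\qquad(1\le k\le n). \tag{7}$$
It follows that, for all $r>0$,
$$\sum_{j=1}^n\operatorname{arsinh}\frac{\ell_j}r\le F(r):=\sum_{j=1}^n\operatorname{arsinh}\frac{j-1/2}r . \tag{8}$$
Indeed, by concavity, the left side minus the right side is at most
$$\sum_j\frac{\ell_j-(j-\frac12)}{\sqrt{r^2+(j-\frac12)^2}}.$$
The weights decrease in $j$, so this is non-positive by (7) and summation by parts.

Integration by parts gives
$$\varphi_k'=\mu_k\varphi_k+\sum_{j<k}(a_k\bar a_j-b_k\bar b_j)\varphi_j,\qquad|a_k|^2-|b_k|^2=-2\gamma_k . \tag{9}$$
Let $K=\sum|\varphi_k|^2$, so that $K(x)$ is the squared norm of evaluation at $x$. Let $k_+=\sum\bar a_k\varphi_k$ and $k_-=\sum\bar b_k\varphi_k$. By (9), on the real line,
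$$K'=|k_+|^2-|k_-|^2,\qquad K(1)=\sigma . \tag{10}$$

For $z=\kappa+iy$ with $\kappa>0$, put $w_k=z-\mu_k$ and
$$\hat\varphi_k(z)=\int_0^\infty\varphi_k(1+s)e^{-zs}ds,\qquad A_k=1+\sum_{j\le k}\bar a_j\hat\varphi_j,\qquad B_k=\sum_{j\le k}\bar b_j\hat\varphi_j .$$
Then (9) becomes $w_k\hat\varphi_k=a_kA_{k-1}-b_kB_{k-1}$. So the vectors $W_k=(A_k,B_k)^T$ satisfy $W_0=(1,0)^T$ and
$$W_k=M_kW_{k-1},\qquad M_k=I+\frac1{w_k}\begin{pmatrix}\bar a_k\\ \bar b_k\end{pmatrix}\begin{pmatrix}a_k&-b_k\end{pmatrix}.$$
The same relations show that $|A_k|^2-|B_k|^2$ increases by $2\kappa|\hat\varphi_k|^2$ at step $k$. In particular, $|A_n|\ge1$ in the right half-plane.

**Lemma 4.** In the operator norm, $\|M_k\|\le\exp\operatorname{arsinh}(\ell_k/\kappa)$. If $\gamma_k=0$, then
$$\|M_k\|=\exp\operatorname{arsinh}(\ell_k/|w_k|),\qquad\|M_k-I\|=2\ell_k/|w_k|.$$

*Proof.* Drop the index $k$. Since $|b|^2=\ell+2\gamma$ and $\operatorname{Re}w=\kappa+\gamma$,
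$$|\det M|^2=1-\frac{4\gamma\kappa}{|w|^2},\qquad\operatorname{tr}M^*M=2+\frac{4\ell^2+8\gamma\ell-4\gamma\kappa}{|w|^2}.$$
The matrix $M$ has the eigenvalue $1$, so $s=\|M\|\ge1$. The identity $s^2+|\det M|^2s^{-2}=\operatorname{tr}M^*M$ becomes
$$|w|^2(s-s^{-1})^2+4\gamma\kappa(1-s^{-2})=4\ell^2+8\gamma\ell . \tag{11}$$
This gives the formula for $\|M\|$ when $\gamma=0$. The formula for $\|M-I\|$ is the norm of a rank-one matrix.

In general, the left side of (11) increases with $s\ge1$, and $|w|^2\ge\kappa^2+2\gamma\kappa$. At $s=e^t$ with $\sinh t=\ell/\kappa$, it is therefore at least
$$4\ell^2+8\gamma\ell(\sinh t+e^{-t})=4\ell^2+8\gamma\ell\cosh t.$$
This is at least the right side of (11), so $\|M\|\le e^t$. $\square$

Write $x=1+\delta=\cosh\xi$ with $\xi>0$. We claim that
$$e^{\kappa\delta+F(\kappa)}\le\sqrt2\,e^{n\xi}\qquad\text{when }\kappa=n/\sinh\xi . \tag{12}$$
The function $u\mapsto\operatorname{arsinh}(u/\kappa)-\log u$ is convex, so its midpoint sums are at most its integral. By concavity and Stirling's formula, $\sum_{j\le n}\log(j-\frac12)-\int_0^n\log u\,du$ increases to $\frac12\log2$. Hence
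$$F(\kappa)-\tfrac12\log2\le\int_0^n\operatorname{arsinh}\frac u\kappa\,du=n\xi-\kappa\delta ,$$
which is (12).

### 4.2. Proof of Theorem C(2)

The case $x=1$ follows from (7), so let $x>1$. Write $A=A_n$.

Both $A-1$ and a branch of $\log A$ are analytic in the right half-plane, and both equal $\sigma/z+O(|z|^{-2})$ at infinity. By Cauchy's theorem, the real part of each has integral $\pi\sigma$ along the line $\operatorname{Re}z=\kappa$.

On this line, Lemma 4 and (8) give $1\le|A|\le e^{F(\kappa)}$. Hence
$$|A-1|^2=|A|^2-1-2\operatorname{Re}(A-1)\le2e^{2F(\kappa)}\log|A|-2\operatorname{Re}(A-1).$$
The function $A-1$ is the Laplace transform of $k_+(1+s)$. Plancherel's theorem therefore gives
$$\int_0^\infty|k_+(1+s)|^2e^{-2\kappa s}ds\le\sigma\bigl(e^{2F(\kappa)}-1\bigr).$$
Take $\kappa=n/\sinh\xi$. By (10), (7) and (12),
$$K(x)\le\sigma+\sigma e^{2\kappa\delta}\bigl(e^{2F(\kappa)}-1\bigr)\le\sigma e^{2\kappa\delta+2F(\kappa)}\le n^2e^{2n\xi}.\qquad\square$$

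### 4.3. Proof of Theorem C(3)

We write $\ll$ and $\gg$ for inequalities with absolute constants. The lower bound in C(3) is the collision limit from Section 1.

For $|x|\le1$, the upper bound follows from C(1) and the classical estimate [N, §6.3]
$$1/K_n^0(x)\ll n^{-1}\sqrt{1-x^2}+n^{-2}.$$
By reflection, only $x>1$ remains. From now on, $\mu_j=i\lambda_j$ with $\lambda_j$ real.

**Lemma 5.** For $x\ge1$,
$$|k_+(x)|\ll k_+^0(x):=\sum_{k<n}\left(k+\tfrac12\right)P_k(x).$$

*Proof.* By (7), we may assume $x>1$. Put
$$q_j(r)=e^{\operatorname{arsinh}(\ell_j/r)}-1\ge\frac{\ell_j}r,\qquad Q(r)=\sum_{|J|\ge2}\ \prod_{j\in J}q_j(r),$$
where $J$ runs over subsets of $\{1,\dots,n\}$.

*Reduction to an integral.* Abbreviate $q_j=q_j(|w_j|)$. By Lemma 4, $\|M_j\|=1+q_j$ and $\|M_j-I\|\le2q_j$. Telescoping gives
$$|W_k-W_0|\le2\Bigl(\prod_{j\le k}(1+q_j)-1\Bigr).$$
We also have
$$W_n-W_0-\sum_k(M_k-I)W_0=\sum_k(M_k-I)(W_{k-1}-W_0).$$
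Taking first coordinates yields
$$\Bigl|A_n-1-\sum_k\frac{\ell_k}{w_k}\Bigr|\le4\sum_{|J|\ge2}\ \prod_{j\in J}q_j(|w_j|).$$

As a function of $y$, each $q_j(|w_j|)$ is symmetric and decreasing about $\lambda_j$. The integral of a product of such functions is largest when their centres coincide. To see this, decompose each factor into its level intervals, and note that an intersection of intervals is no longer than the shortest of them.

Laplace inversion now gives, for every $\kappa>0$,
$$|k_+(x)|\le\frac{n^2}2+\frac2\pi e^{\kappa\delta}\int_{\mathbb R}Q(|\kappa+iy|)\,dy . \tag{13}$$
The function $t\mapsto t+\sqrt{1+t^2}-1$ is convex and vanishes at $0$. So $q_j(r)\le(r_0/r)q_j(r_0)$ for $r\ge r_0$. Together with (8), this gives
$$Q(r)\le(r_0/r)^2e^{F(r_0)}\qquad(r\ge r_0). \tag{14}$$
In particular, the inversion integral converges absolutely.

*The case $n\xi\le1$.* Take $\kappa=n^2$. Then $\kappa\delta\le1$ and $F(\kappa)\le1/2$. By (13) and (14), $|k_+(x)|\ll n^2$. This suffices, because $P_k(x)\ge1$ implies $k_+^0(x)\ge n^2/2$.

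*The case $n\xi>1$.* Take $\kappa=n/\sinh\xi$, and put
$$S=n\tanh\xi=\frac{n^2}{\sqrt{n^2+\kappa^2}}\ge\tanh1 .$$
For $\kappa\le r\le2\kappa$,
$$-rF'(r)=\sum_{j=1}^n\frac{j-1/2}{\sqrt{r^2+(j-1/2)^2}}\ge\frac S4 .$$
With (14), this gives
$$Q(r)\le e^{F(\kappa)}\cdot\begin{cases}(\kappa/r)^{S/4},&\kappa\le r\le2\kappa,\\ 2^{-S/4}(2\kappa/r)^2,&r\ge2\kappa .\end{cases}$$
For $r=|\kappa+iy|\le2\kappa$, we have $(\kappa/r)^{S/4}\le e^{-Sy^2/(24\kappa^2)}$. So the integral in (13) is $\ll\kappa e^{F(\kappa)}/\sqrt S$. By (12),
$$|k_+(x)|\ll n^2+\kappa e^{n\xi}/\sqrt S . \tag{15}$$

It remains to bound $k_+^0$ from below. Laplace's integral for the Legendre polynomials reads
$$P_k(\cosh\xi)=\frac{e^{k\xi}}\pi\int_0^\pi\bigl(1-\varepsilon\sin^2(\theta/2)\bigr)^k\,d\theta,\qquad\varepsilon=1-e^{-2\xi}\le2\tanh\xi .$$
For $k<n$ and $\theta\le S^{-1/2}$, the integrand is at least $1/2$ by Bernoulli's inequality. Hence $P_k(x)\ge e^{k\xi}/(2\pi\sqrt S)$.

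Chebyshev's sum inequality, together with $n\xi>1$ and $e^\xi-1\le2\sinh\xi$, gives
$$k_+^0(x)\ge\frac n{4\pi\sqrt S}\cdot\frac{e^{n\xi}-1}{e^\xi-1}\gg\frac{\kappa e^{n\xi}}{\sqrt S}.$$
Since also $k_+^0(x)\ge n^2/2$, the lemma follows from (15). $\square$

Finally, let $K^{(b)}(x,t)$ be the reproducing kernel of the exponential space in $L^2[-1,b]$. Differentiating the inverse Gram matrix gives
$$\partial_bK^{(b)}(x,x)=-|K^{(b)}(x,b)|^2.$$
Hence, for $x>1$,
$$K_\Lambda(x)=K^{(x)}(x,x)+\int_1^x|K^{(b)}(x,b)|^2\,db . \tag{16}$$
The same identity holds for $K_n^0(x)$, with the kernels of the polynomials of degree less than $n$.

Map $[-1,b]$ affinely onto $[-1,1]$. This keeps the frequencies real, preserves the polynomial space, and multiplies both kernels by the same factor. By Theorem A, the first term in (16) is at most its polynomial counterpart. By Lemma 5, the integrand is at most an absolute constant times its polynomial counterpart. Therefore $K_\Lambda(x)\ll K_n^0(x)$. $\square$

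## References

[BGKP] A. Belton, D. Guillot, A. Khare, M. Putinar, *Matrix positivity preservers in fixed dimension. I*, Adv. Math. 298 (2016), 325–368.

[CCSW] D. Cai, X. Chen, X. Shao, Y. Wang, *Learning Fourier-sparse signals and multiband signals*, arXiv:2609.02977.

[CP] X. Chen, E. Price, *Estimating the frequency of a clustered signal*, ICALP 2019.

[E] T. Erdélyi, *Inequalities for exponential sums*, Sb. Math. 208 (2017), 433–464. Numbering follows arXiv:1602.02315.

[IW] M. E. H. Ismail, N. S. Witte, *Discriminants and functional equations for polynomials orthogonal on the unit circle*, J. Approx. Theory 110 (2001), 200–228.

[K] G. Kós, *Two Turán type inequalities*, Acta Math. Hungar. 119 (2008), 219–226.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[N] P. Nevai, *Orthogonal polynomials*, Mem. Amer. Math. Soc. 18 (1979), no. 213.

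[T] P. Turán, *On a New Method of Analysis and Its Applications*, Wiley, 1984.

[U] A. I. Uzkov, *An approach to the problem of optimum directive antenna design*, Dokl. Akad. Nauk SSSR 53 (1946), 35–38.

[Y] H. Yang, *Superdirectivity as boundary concentration under spectral collision*, arXiv:2606.08174.

[Z] R. Zhang, *Optimal extrapolation bounds for sparse Fourier sums*, arXiv:2607.10501.
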